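\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}[1]{\mathbb{M}_{#1}}
\newcommand{\mcl}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EA}{\mathbf{E}_{\mcl{A}}}
\newcommand{\EP}{\mathbf{E}_{\mcl{P}}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\id}{\mathsf{id}}

\title{Sharp bounds on the mixed unitary index of semigroups of unital quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
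Bhat and Devendra proved that every discrete or continuous semigroup of unital quantum channels on $\M{d}$ is eventually mixed unitary. We determine how long this can take. The mixed unitary index is at most $4$ times the mixing time in the completely positive order, at most $\log\log d+O(1)$ times the Doeblin time, and at most $O(\log d)$ times the relaxation time. The second factor is optimal up to an additive constant, and the third up to a multiplicative constant.

The proofs rest on two sharp forms of a theorem of Watrous. Every trace-preserving conditional expectation is the centre of a ball of mixed unitary channels of universal radius, in the completely positive order. Further, the largest $p$ such that $p\Phi+(1-p)\delta_d$ is mixed unitary for all unital channels $\Phi$, where $\delta_d$ is completely depolarizing, is $(1+o(1))/\log d$. The previous lower bound was $1/(d^2-1)$. Finally, a semigroup on $\M{3}$ can gain and lose mixed unitarity arbitrarily many times, which answers a question of Bhat and Devendra.
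\end{abstract}

\maketitle

\section{Introduction}

A unital quantum channel on the algebra $\M{d}$ of $d\times d$ complex matrices is a completely positive (CP) map which preserves the trace and the identity. It is \emph{mixed unitary} if it is an average of unitary conjugations. For $d\geq3$ there are unital channels without this property, so the Birkhoff--von Neumann theorem has no direct quantum analogue (see \cite{KM,MW}).

Noise restores the property. Let $\delta_d(X)=\tr(X)I/d$. Watrous \cite{Wat} showed that $p\Phi+(1-p)\delta_d$ is mixed unitary for every unital channel $\Phi$ when $p\leq 1/(d^2-1)$. Kribs, Levick, Pereira and Rahaman \cite{KLPR} replaced $\delta_d$ by the trace-preserving conditional expectation $\EA$ onto any unital $C^*$-subalgebra $\mcl A$ fixed by $\Phi$, with $p$ of order $1/\dim\mcl A'$. They deduced that some power of each unital channel is mixed unitary. Bhat and Devendra \cite[Theorems 3.9 and 4.12]{BD} then proved that every semigroup of unital channels, discrete or continuous, is mixed unitary from some time on. This has since been used in the study of eventually entanglement breaking channels \cite{BDS}.

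The least such time is called the \emph{mixed unitary index}, and we denote it by $t_{\rm mu}$. Hanson, Rouz\'e and Stilck Fran\c ca \cite[Theorem 4.10]{HRS} estimated it for primitive self-adjoint channels. No estimate is given in \cite{BD}, where it is shown that there is none in terms of $d$ alone. So the index has to be compared with a time scale of the semigroup. We use three natural ones, which are finite for every semigroup of unital channels: the mixing time $t_{\rm cp}$ in the CP order, its one-sided version $t_{\rm Doe}$ (the Doeblin time), and the relaxation time $t_{\rm rel}$. Our main result, Theorem \ref{thm-main}, gives
\begin{equation}\label{eq-intro}
t_{\rm mu}\leq 4\,t_{\rm cp},\qquad
t_{\rm mu}\leq(\log\log d+O(1))\,t_{\rm Doe},\qquad
t_{\rm mu}\leq(2\log d+5)\,t_{\rm rel}.
\end{equation}
Neither primitivity nor symmetry is assumed. The dependence on $d$ is optimal, in discrete as well as continuous time. For large $d$ the second factor cannot be replaced by $\log\log d-3$ (Theorem \ref{thm-doeblin-sharp}), and the third cannot be replaced by $c\log d$ for a certain absolute $c>0$ (Theorem \ref{thm-rel-sharp}).

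To obtain \eqref{eq-intro} we find the correct size of the constants in the theorems of \cite{Wat,KLPR}. Watrous's ball consists of the unital channels lying between $(1-\epsilon)\delta_d$ and $(1+\epsilon)\delta_d$ in the CP order, with $\epsilon=1/(d^2-1)$. We show that $\epsilon=1/50$ works in every dimension and around every $\EA$ (Theorem \ref{thm-ball}). We also show that the best constant $p_d$ in Watrous's theorem satisfies
\[
1/p_d=\log d+O(\log\log d),
\]
and we find the corresponding constant for every $\mcl A$ up to an absolute factor (Theorem \ref{thm-watrous-sharp}). To our knowledge, the bounds of \cite{Wat,KLPR} were the best available for general unital channels.

For correlation matrices a logarithmic loss is familiar from quadratic programming. It comes from rounding a Gaussian vector \cite{NRT,CW}, and it is necessary by \cite{AMMN}. Following this idea, we write a channel as an average over Gaussian Kraus operators. The difficulty is to replace a Kraus operator by a random unitary without creating errors that depend on the dimension. Our main tool for this is an exact identity, Lemma \ref{lem-key}.

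The plan is as follows. Section 2 fixes notation and collects Gaussian estimates. Section 3 contains the two sharp forms of Watrous's theorem, and Section 4 applies them to semigroups. Section 5 proves optimality using Schur channels. In Section 6 we show that mixed unitarity, once reached, can be lost again. This settles the question raised after Theorem 5.4 of \cite{BD}.

\section{Background}

\subsection{Notations}
Logarithms are natural, inner products are linear in the second variable, and $\E$ denotes expectation. On matrices, $\norm{\cdot}$, $\norm{\cdot}_1$ and $\norm{\cdot}_2$ are the operator, trace and Hilbert--Schmidt norms, $\tau$ is the normalized trace, and $E_{ij}$ are the matrix units. For a linear map $\Phi$ on $\M d$, the dual $\Phi^*$ and the operator norm $\norm{\Phi}_{2\to2}$ refer to the Hilbert--Schmidt inner product. We put
\[
\Ad_K(X)=K^*XK,\qquad \Pi_{A,B}(X)=\tau(AX)B,
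\]
and write $\Phi\preceq\Psi$ if $\Psi-\Phi$ is CP. The convex cone generated by the mixed unitary channels on $\M d$ is denoted by $\mcl C(d)$. It is closed, and its unital elements are exactly the mixed unitary channels.

\subsection{Coefficient matrices}
Let $\mcl A\subseteq\M d$ be a unital $C^*$-subalgebra. Up to unitary equivalence, $\mcl A=\bigoplus_k I_{m_k}\otimes\M{n_k}$ and $\mcl A'=\bigoplus_k\M{m_k}\otimes I_{n_k}$. Put
\[
m=m(\mcl A)=\sum_k m_k\leq d,\qquad D=D(\mcl A)=\sum_k m_k^2\leq d^2 .
\]
We write elements of $\mcl A'$ as $K=\bigoplus_kK_k$ with $K_k\in\M{m_k}$. Let $\mcl F(\mcl A)$ be the set of unital channels fixing each element of $\mcl A$. Equivalently, these are the unital channels with Kraus operators in $\mcl A'$ (see \cite{KLPR}).

For $\mu=(k,i,j)$ let $f_\mu$ be $E_{ij}/\sqrt{m_k}$, placed in the $k$-th summand. These elements form a basis of $\mcl A'$. A map of the form
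\begin{equation}\label{eq-coeff}
\Phi(X)=\sum_{\mu,\nu}\Sigma_{\mu\nu}f_\nu^*Xf_\mu
\end{equation}
determines its \emph{coefficient matrix} $\Sigma(\Phi)=[\Sigma_{\mu\nu}]\in\M D$. By Choi's theorem, $\Phi$ is CP if and only if $\Sigma(\Phi)\geq0$. We have $\Sigma(\EA)=I$, and $\Sigma(\Ad_K)=\xi\xi^*$ if $K\in\mcl A'$ has coordinate vector $\xi$. When $\mcl A'$ is the full matrix algebra, $\Sigma(\Pi_{A,B})=A\otimes B^{\T}$.

The index $k$ divides $\Sigma(\Phi)$ into blocks. If $\Phi\in\mcl F(\mcl A)$, the $k$-th diagonal block is the coefficient matrix of a unital channel on $\M{m_k}$. Given maps $\Delta_k$ on $\M{m_k}$, we write $\bigoplus_k\Delta_k$ for the map on $\M d$ whose coefficient matrix is block diagonal with blocks $\Sigma(\Delta_k)$. For instance, $\EA=\bigoplus_k\delta_{m_k}$. If $U_k\in\M{m_k}$ are independent random unitaries with means $K_k$, then a comparison of blocks gives
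\begin{equation}\label{eq-glue}
\Ad_{\oplus_k K_k}+\bigoplus_k\big(\E\,\Ad_{U_k}-\Ad_{K_k}\big)=\E\,\Ad_{\oplus_k U_k}\in\mcl C(d).
\end{equation}

\begin{lem}\label{lem-norms}
Every map $\Delta$ of the form \eqref{eq-coeff} satisfies $\norm{\Sigma(\Delta)}\leq D\norm{\Delta}_{2\to2}$.
\end{lem}
\begin{proof}
On the $(l,k)$ corner of $\M d$, the map $\Delta$ acts as $\Delta_{lk}\otimes\id$, where $\Delta_{lk}$ is a map on the $m_l\times m_k$ matrices. In the basis of matrix units, the entries of $\Delta_{lk}$ are those of the block $\Sigma_{kl}$, rearranged and divided by $\sqrt{m_km_l}$. As $\Delta_{lk}$ acts on a space of dimension $m_km_l$, we get $\norm{\Sigma_{kl}}_2^2\leq m_k^2m_l^2\norm{\Delta}_{2\to2}^2$. Now sum over $k,l$.
\end{proof}

\subsection{Gaussian Kraus operators}
For a CP map $\Psi=\sum_j\Ad_{L_j}$, let $G_\Psi=\sum_jg_jL_j$, where the $g_j$ are independent standard complex Gaussians. The law of $G_\Psi$ depends only on $\Psi$, and
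\[
\E\,\Ad_{G_\Psi}=\Psi,\qquad \E\,G_\Psi^*G_\Psi=\Psi(I),\qquad \E\,G_\Psi G_\Psi^*=\Psi^*(I).
\]
The next estimates are standard. Part (i) goes back to \cite{HT,Buc}.

\begin{lem}\label{lem-gauss}
Let $\Psi$ be a CP map on $\M m$ and $G=G_\Psi$.
\begin{enumerate}[label=(\roman*)]
\item If $\Psi$ is a unital channel, then $\E(G^*G)^n\leq n!\,I$ and $\E(GG^*)^n\leq n!\,I$ for all $n$.
\item If $\Psi$ is a unital channel, then $\E\norm G^2\leq\log m+\log(2+\log m)+2$.
\item If $\Psi\preceq c\,\delta_m$, then $\E\norm G^2\leq9c$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ By Wick's formula, $\E(G^*G)^n$ is the sum over $\pi\in S_n$ of the operators
\[
\sum_{j_1,\dots,j_n}L_{j_1}^*L_{j_{\pi(1)}}\cdots L_{j_n}^*L_{j_{\pi(n)}}.
\]
Read such a product from right to left. The first occurrence of an index acts as $\xi\mapsto\sum_jL_j^{\sharp}\xi\otimes e_j$, where $L_j^\sharp$ stands for $L_j$ or $L_j^*$, and creates a tensor factor. The second acts as $\xi\otimes e_j\mapsto L_j^\sharp\xi$ and removes that factor. All these maps are contractions, since $\sum L_j^*L_j=\sum L_jL_j^*=I$. So each of the $n!$ operators is a contraction. The same applies to $GG^*$.

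$(ii)$ For $0<\theta<1$, Jensen's inequality and (i) give $\exp(\theta\,\E\norm G^2)\leq\E\tr e^{\theta G^*G}\leq m/(1-\theta)$. Take $1-\theta=1/(2+\log m)$ and use $\log(2+\log m)\leq1+\log m$.

$(iii)$ Adding to $G$ an independent copy of $G_{c\delta_m-\Psi}$ produces the law of $\sqrt c\,G_{\delta_m}$. By Jensen's inequality it suffices to show $\E\norm{G_{\delta_m}}^2\leq9$, and we may assume $m\geq2$. We have $G_{\delta_m}=(Z_1+iZ_2)/\sqrt{2m}$, where $Z_1,Z_2$ have independent standard real Gaussian entries. It is classical that $\norm{Z_1}$ has mean at most $2\sqrt m$ and variance at most $1$ (see \cite{DS}). Hence $\E\norm{G_{\delta_m}}^2\leq2(4m+1)/m\leq9$.
\end{proof}

\section{Mixed unitary channels near a conditional expectation}

We first complete a single Kraus operator to a mixed unitary channel. The product form of the correction is suggested by the Hauser--Feshbach approximation of scattering theory, but here it holds exactly. The proof uses a diffusion on the unitary group, as in \cite{KM}, with specially chosen rates.

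\begin{lem}\label{lem-key}
Let $K\in\M m$ with $\norm K<1$. There is a random unitary $U\in\M m$ such that $\E U=K$ and
\[
\E\,U^*XU=K^*XK+\frac{\tr\big((I-KK^*)X\big)}{\tr(I-K^*K)}\,(I-K^*K),\qquad\forall X\in\M m.
\]
\end{lem}
\begin{proof}
The set $\mcl S$ of all pairs $(\E U,\E\,\Ad_U)$ is compact, being the convex hull of a compact set. By the singular value decomposition and continuity, we may assume $K=Q^{1/2}$, where $Q=\operatorname{diag}(x_1,\dots,x_m)$ and $0<x_i<1$. Put
\[
y_i=\frac{1-x_i}{\sqrt{\sum_l(1-x_l)}},\qquad P=Q+yy^{\T},\qquad W=[w_{ij}]=\log P-\log Q .
\]
The positive definite matrix $P$ fixes the all-ones vector, so $\sum_jw_{ij}=-\log x_i$. By the Sherman--Morrison formula,
\[
W=\int_0^\infty\big((Q+s)^{-1}-(P+s)^{-1}\big)\,ds=\int_0^\infty\frac{(Q+s)^{-1}yy^{\T}(Q+s)^{-1}}{1+y^{\T}(Q+s)^{-1}y}\,ds .
\]
Thus $W$ is symmetric with nonnegative entries.

Let $H$ be the random Hermitian matrix with $H_{ij}=\sqrt{w_{ij}}\,\zeta_{ij}$ for $i\leq j$. Here the $\zeta_{ij}$ are independent, uniform on the unit circle if $i<j$, and uniform on $\{\pm1\}$ if $i=j$. Then
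\[
\E H=0,\qquad \E\,HXH=\sum_{i,j}w_{ij}X_{jj}E_{ii},\qquad \E H^2=-\log Q .
\]
So the unitary $V=e^{iH/\sqrt n}$ satisfies $\E V=I+\frac1{2n}\log Q+O(n^{-3/2})$ and $\E\,\Ad_V=\id+\frac1n\mcl L+O(n^{-3/2})$, where
\[
\mcl L(X)=\sum_{i,j}w_{ij}X_{jj}E_{ii}+\tfrac12\big((\log Q)X+X\log Q\big).
\]
Multiplying $n$ independent copies of $V$ and letting $n\to\infty$, we get $(K,e^{\mcl L})\in\mcl S$.

For $i\neq j$ we have $e^{\mcl L}(E_{ij})=\sqrt{x_ix_j}\,E_{ij}$. On diagonal matrices, viewed as vectors, $\mcl L$ acts as $W+\log Q=\log P$, so $e^{\mcl L}$ acts as $Q+yy^{\T}$. Therefore $e^{\mcl L}(X)=KXK+\sum_{i,j}y_iy_jX_{jj}E_{ii}$, which is the required map.
\end{proof}

We use the lemma in the following form. For $K\in\M m$ write
\begin{equation}\label{eq-ab}
\kappa=\tau(K^*K),\qquad a=KK^*-\kappa I,\qquad b=K^*K-\kappa I .
\end{equation}
For $\lambda>\norm K^2$, the lemma applied to $K/\sqrt\lambda$ gives a random unitary $U$ with mean $K/\sqrt\lambda$ and
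\begin{equation}\label{eq-key}
\lambda\,\E\,\Ad_U=\Ad_K+(\lambda-\kappa)\delta_m-\Pi_{a,I}-\Pi_{I,b}+\frac{\Pi_{a,b}}{\lambda-\kappa}.
\end{equation}

For the rest of this section we fix $\mcl A$ as in Section 2. We treat block diagonal and off-diagonal perturbations of $\EA$ separately.

\begin{lem}\label{lem-diag}
Let $\epsilon>0$. For each $k$, let $\Delta_k$ be a map on $\M{m_k}$ with $\Delta_k(I)=\Delta_k^*(I)=0$ and $-\epsilon\delta_{m_k}\preceq\Delta_k\preceq\epsilon\delta_{m_k}$. Then $37\epsilon\,\EA+\bigoplus_k\Delta_k\in\mcl C(d)$.
\end{lem}
\begin{proof}
Fix $k$ and write $n=m_k$. We claim that for every $K\in\M n$, with $a,b$ as in \eqref{eq-ab},
\begin{equation}\label{eq-linear}
\Ad_K+2\norm K^2\delta_n-\Pi_{a,I}-\Pi_{I,b}\in\mcl C(n).
\end{equation}
Assume $K\neq0$. There are orthonormal bases $(u_i)$ and $(v_i)$ with $a=\sum a_iu_iu_i^*$ and $b=\sum a_iv_iv_i^*$, where $\sum a_i=0$ and $|a_i|\leq\norm K^2$. The coefficients in
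\[
\delta_n-\frac{\Pi_{a,b}}{\norm K^4}=\sum_{i,j}\frac1n\Big(1-\frac{a_ia_j}{\norm K^4}\Big)\Ad_{u_iv_j^*}
\]
form a doubly stochastic matrix. For a permutation $\pi$, the map $\sum_i\Ad_{u_iv_{\pi(i)}^*}$ is the average over all signs of the conjugations by the unitaries $\sum_i\pm u_iv_{\pi(i)}^*$. By Birkhoff's theorem the displayed map is therefore mixed unitary. Adding $\norm K^2$ times this map to \eqref{eq-key}, with $\lambda=\norm K^2+\kappa$, proves \eqref{eq-linear}.

Now let $\Psi=\epsilon\delta_n+\Delta_k$ and take the expectation of \eqref{eq-linear} with $K=G_\Psi$. Since $\Psi(I)=\Psi^*(I)=\epsilon I$, we have $\E a=\E b=0$. Since $0\preceq\Psi\preceq2\epsilon\delta_n$, Lemma \ref{lem-gauss}(iii) gives $\E\norm K^2\leq18\epsilon$. Hence $\Psi+36\epsilon\delta_n\in\mcl C(n)$. That is, $\delta_n+\Delta_k/(37\epsilon)=\E\,\Ad_{U_k}$ for a random unitary $U_k$. After multiplying by a random sign we have $\E U_k=0$, and \eqref{eq-glue} finishes the proof.
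\end{proof}

The next proof rounds Gaussian matrices to their polar parts, as in \cite{BKS}, and splits off the linear term, as in Rietz's proof of Grothendieck's inequality \cite{Rie}.

\begin{lem}\label{lem-offdiag}
Let $\mcl H$ be the space of Hermitian matrices in $\M D$ with zero diagonal blocks. If $S\in\mcl H$ and $\norm S\leq1/6$, then $I+S$ is the coefficient matrix of a mixed unitary channel.
\end{lem}
\begin{proof}
Let $\mcl K$ be the compact convex set of those $S\in\mcl H$ for which the conclusion holds. Take $T\in\mcl H$ with $\norm T\leq1/2$. Let $G=\bigoplus G_k\in\mcl A'$ be random, with coordinate vector $g=(g_k)$ a circularly symmetric Gaussian of covariance $I+T$. Each $G_k$ has the law of $G_{\delta_{m_k}}$. Its unitary polar factor $U_k$ is Haar distributed, so the coordinate vector $u_k$ of $U_k$ satisfies $\E u_ku_k^*=I$.

The matrix $\E u_kg_k^*$ commutes with the irreducible action of pairs of unitaries on $\M{m_k}$ by left and right multiplication. So it equals $c_kI$, and taking traces gives $c_k=\E\,\tau(|G_k|)$. This number does not depend on $T$. We have $\E\,\tau(|G_k|^2)=1$ and $\E\,\tau(|G_k|^4)\leq2$, so H\"older's inequality gives $c_k^2\geq1/2$. Put $r_k=u_k-c_kg_k$. Then $\E r_kr_k^*=(1-c_k^2)I\leq I/2$.

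The entries of $r_k$ are odd functions of $g_k$. They are orthogonal to the entries of $g_k$ and, by circular symmetry, to those of $\overline{g_k}$. Hence their Wiener chaos expansions contain only degrees $n\geq3$. It follows that
\[
\Sigma(\E\,\Ad_{\oplus_k U_k})=I+cTc+R,
\]
where $c=\bigoplus c_kI$, and $R\in\mcl H$ has blocks $\E r_kr_l^*$ for $k\neq l$.

We estimate $R$. For a unit vector $\xi=(\xi_k)$ put $F_k=\xi_k^*r_k$, so that $\sum_k\E|F_k|^2\leq1/2$. Let $H_k\subseteq L^2$ be the span of the entries of $g_k$ and $\overline{g_k}$, and let $J:\bigoplus_kH_k\to L^2$ be the summation map on the external direct sum. The operator $\widetilde T=J^*J-I$ has zero diagonal blocks and is unitarily equivalent to $T\oplus\overline T$. Identify the degree $n$ part of $F_k$ isometrically with a symmetric tensor $h_{k,n}\in H_k^{\otimes n}$, and put $h_n=\sum_kh_{k,n}\in(\bigoplus_kH_k)^{\otimes n}$. Chaoses of different degrees are orthogonal, and the inner product on the $n$-th chaos is the $n$-th tensor power of that on the first. Consequently
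\[
|\xi^*R\xi|=\Big|\sum_{k\neq l}\E\,\overline{F_l}F_k\Big|=\Big|\sum_{n\geq3}\ip{h_n,\widetilde T^{\otimes n}h_n}\Big|\leq\norm T^3\sum_k\E|F_k|^2\leq\frac1{16}.
\]

Any $S\in\mcl H$ with $\norm S\leq1/4$ equals $cTc$ for some $T$ as above. Thus the closed unit ball $\mcl B$ of $\mcl H$ satisfies $\frac14\mcl B\subseteq\mcl K+\frac1{16}\mcl B$. Comparing support functions gives $\frac3{16}\mcl B\subseteq\mcl K$, and $\frac3{16}>\frac16$.
\end{proof}

\begin{thm}\label{thm-ball}
Every $\Phi\in\mcl F(\mcl A)$ with $\frac{49}{50}\EA\preceq\Phi\preceq\frac{51}{50}\EA$ is mixed unitary.
\end{thm}
\begin{proof}
Let $\epsilon=1/50$. Write $\Sigma(\Phi)=I+S_1+S_2$, with $S_1$ block diagonal and $S_2\in\mcl H$. Then $\norm{S_1}\leq\epsilon$ and $\norm{S_2}\leq2\epsilon$. By Lemmas \ref{lem-diag} and \ref{lem-offdiag}, both $37\epsilon I+S_1$ and $13\epsilon I+S_2$ are coefficient matrices of elements of $\mcl C(d)$. Their sum is $\Sigma(\Phi)$.
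\end{proof}

If we drop the upper bound on $\Phi$, we lose only a logarithm. Put
\[
\Lambda(m)=\log m+\log(2+\log m)+27 .
\]

\begin{thm}\label{thm-watrous}
If $\Phi\in\mcl F(\mcl A)$ and $0\leq p\leq1/\Lambda(m(\mcl A))$, then $p\Phi+(1-p)\EA$ is mixed unitary.
\end{thm}
\begin{proof}
Let $G=G_\Phi=\bigoplus G_k$ and $\lambda=\norm G^2+12$. Define $\kappa_k,a_k,b_k$ from $G_k$ as in \eqref{eq-ab}. For each value of $G$, \eqref{eq-key} and \eqref{eq-glue} give
\[
\Ad_G+\bigoplus_k\Big((\lambda-\kappa_k)\delta_{m_k}-\Pi_{a_k,I}-\Pi_{I,b_k}+\frac{\Pi_{a_k,b_k}}{\lambda-\kappa_k}\Big)\in\mcl C(d).
\]
We have $\E\kappa_k=1$ and $\E a_k=\E b_k=0$. Taking expectations,
\begin{equation}\label{eq-almost}
\Phi+(\E\norm G^2+11)\EA+\bigoplus_k\Delta_k\in\mcl C(d),\qquad\text{where }\Delta_k=\E\,\frac{\Pi_{a_k,b_k}}{\lambda-\kappa_k}.
\end{equation}

It remains to remove the $\Delta_k$. As $a_k$ and $b_k$ are traceless, $\Delta_k(I)=\Delta_k^*(I)=0$. Put $Y=G_kG_k^*-I$. Lemma \ref{lem-gauss}(i) gives $\E Y^2\leq I$. Since $a_k=Y-\tau(Y)I$, we get $\E a_k^2\leq2\E Y^2+2\E\,\tau(Y^2)I\leq4I$. Likewise $\E b_k^2\leq4I$. As $\lambda-\kappa_k\geq12$,
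\[
\pm\Sigma(\Delta_k)=\pm\E\,\frac{a_k\otimes b_k^{\T}}{\lambda-\kappa_k}\leq\frac1{24}\,\E\big(a_k^2\otimes I+I\otimes(b_k^2)^{\T}\big)\leq\frac13I .
\]
By Lemma \ref{lem-diag}, $13\EA-\bigoplus_k\Delta_k\in\mcl C(d)$. Adding this to \eqref{eq-almost} yields $\Phi+(\E\norm G^2+24)\EA\in\mcl C(d)$. The norm of $G$ can be computed in $\bigoplus_k\M{m_k}\subseteq\M m$, so Lemma \ref{lem-gauss}(ii) gives $\E\norm G^2+25\leq\Lambda(m)$. Since $\EA\in\mcl C(d)$, the result follows.
\end{proof}

\section{The mixed unitary index of discrete and continuous semigroups}

Let $\{\Phi_t\}$ be a semigroup of unital channels on $\M d$. The time $t$ runs either over the nonnegative integers, with $\Phi_t=\Phi^t$, or over $[0,\infty)$, with $\Phi_t=e^{t\mcl L}$. Let $\mcl P$ be the peripheral space. It is spanned by the eigenvectors of $\Phi$ with eigenvalues of modulus one, or by those of $\mcl L$ with purely imaginary eigenvalues, respectively. We need the following facts (see Theorems 3.8, 4.6 and 4.9 of \cite{BD} and their proofs). The space $\mcl P$ is a unital $C^*$-algebra, $\EP$ commutes with every $\Phi_t$, and there are unitaries $U_t$ such that
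\[
\alpha_t:=\Phi_t\circ\EP=\Ad_{U_t}\circ\EP,\qquad\beta_t:=\Phi_t-\alpha_t\to0\quad\text{as }t\to\infty .
\]

\begin{defn}
Each of the following is the infimum of the times $t>0$ with the stated property.
\begin{enumerate}[label=(\roman*)]
\item The \emph{mixed unitary index} $t_{\rm mu}$: the channel $\Phi_s$ is mixed unitary for all $s\geq t$.
\item The \emph{CP mixing time} $t_{\rm cp}$: $(1-e^{-1})\alpha_t\preceq\Phi_t\preceq(1+e^{-1})\alpha_t$.
\item The \emph{Doeblin time} $t_{\rm Doe}$: $(1-e^{-1})\alpha_t\preceq\Phi_t$.
\item The \emph{relaxation time} $t_{\rm rel}$: $\norm{\beta_t}_{2\to2}\leq e^{-1}$.
\end{enumerate}
\end{defn}

Condition (iii) is the quantum form of Doeblin's minorization condition. Mixing times of type (ii) are used in \cite{GJLL} to study the decay of relative entropy. We now come to the main theorem.

\begin{thm}\label{thm-main}
Let $\{\Phi_t\}$ be a discrete or continuous semigroup of unital channels on $\M d$. Put $m=m(\mcl P)\leq d$ and $D=D(\mcl P)\leq d^2$. Then $t_{\rm cp}$, $t_{\rm Doe}$ and $t_{\rm rel}$ are finite, and
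\[
t_{\rm mu}\leq\min\big\{\,4\,t_{\rm cp},\ \ \lceil\log\Lambda(m)\rceil\,t_{\rm Doe},\ \ \lceil\log(50D)\rceil\,t_{\rm rel}\,\big\}.
\]
\end{thm}
\begin{proof}
As in \cite{BD}, we pass to $\Psi_t=\Ad_{U_t^*}\circ\Phi_t\in\mcl F(\mcl P)$, which is mixed unitary exactly when $\Phi_t$ is. We have $\Psi_t-\EP=\Ad_{U_t^*}\circ\beta_t$, so Lemma \ref{lem-norms} gives
\begin{equation}\label{eq-order}
\pm(\Psi_t-\EP)\preceq D\norm{\beta_t}_{2\to2}\,\EP .
\end{equation}
Since $\beta_t\to0$, the three times are finite. Note that $\alpha_s\alpha_t=\alpha_{s+t}$, $\beta_s\beta_t=\beta_{s+t}$ and $\alpha_s\beta_t=\beta_t\alpha_s=0$. Hence, for $n\geq1$ and $t\geq ns$,
\begin{equation}\label{eq-powers}
e^{-n}\alpha_t\pm\beta_t=(e^{-1}\alpha_s\pm\beta_s)\circ(e^{-1}\alpha_s+\beta_s)^{n-1}\circ\Phi_{t-ns}.
\end{equation}

Suppose $s$ has property (ii) and $t\geq4s$. Then both maps in \eqref{eq-powers} are CP for $n=4$, so $\pm(\Psi_t-\EP)\preceq e^{-4}\EP$. As $e^4>50$, Theorem \ref{thm-ball} shows that $\Psi_t$ is mixed unitary.

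Suppose $s$ has property (iii) and $t\geq ns$, where $n=\lceil\log\Lambda(m)\rceil$. Then $e^{-n}\alpha_t+\beta_t$ is CP. This means that $\Psi_t=e^{-n}\Psi+(1-e^{-n})\EP$ for some $\Psi\in\mcl F(\mcl P)$, and Theorem \ref{thm-watrous} applies.

Suppose $s$ has property (iv) and $t\geq ns$, where $n=\lceil\log(50D)\rceil$. Unital channels are Hilbert--Schmidt contractions, so $\norm{\beta_t}_{2\to2}=\norm{\beta_s^n\circ\Phi_{t-ns}}_{2\to2}\leq1/(50D)$. Now use \eqref{eq-order} and Theorem \ref{thm-ball}.
\end{proof}

\begin{rmk}
Suppose the channel $\Phi$ is normal for the Hilbert--Schmidt inner product, and let $\sigma$ be the largest modulus of a non-peripheral eigenvalue. Then $\norm{\beta_n}_{2\to2}=\sigma^n$. By \eqref{eq-order}, $\Phi^n$ is mixed unitary as soon as $\sigma^n\leq1/(50D)$.
\end{rmk}

\section{Schur channels and optimality of the bounds}

A correlation matrix $C$, that is, a positive matrix with unit diagonal, defines the Schur channel $\mathbb S_C(X)=[C_{ij}X_{ij}]$. All its Kraus operators are diagonal. So it is mixed unitary exactly when $C$ is \emph{mixed rank-one}, meaning that $C=\E zz^*$ for a random vector $z$ with entries of modulus one.

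The next lemma belongs to the same circle of ideas as the lower bounds for the Grothendieck constant of the complete graph \cite{AMMN}. Random covering frames with repeated vectors are also used for that problem in \cite[Section 5]{GG}.

\begin{lem}\label{lem-cover}
For all large $d$ there are unit vectors $x_1,\dots,x_d$ with the following property. Let $f(z)=z$ or $f(z)=e^{z-1}$, let $C=[f(\ip{x_i,x_j})]$, and let $0\leq p\leq1$. If $p\,\mathbb S_C+(1-p)\delta_d$ is mixed unitary, then
\[
p\,f'(0)\,(\log d-4\log\log d-5)\leq1 .
\]
\end{lem}
\begin{proof}
Put $L=\log d$, $N=\lceil L\rceil$, $n=\lfloor d/N\rfloor$, $r=\lceil L^2\rceil$ and $s=(L-4\log L)/r$. Choose $v_1,\dots,v_n$ independently and uniformly on the unit sphere of $\mathbb C^r$. For a fixed unit vector $w$, the event $|\ip{v_i,w}|^2\geq s$ has probability
\[
(1-s)^{r-1}\geq e^{-rs-rs^2}\geq L^4/(ed).
\]
The sphere has a $(1/r)$-net with at most $(3r)^{2r}$ points. For large $d$ we have $n\geq d/(2L)$ and $(3r)^{2r}\exp(-L^3/(2e))<1$. So we can fix the $v_i$ such that each point $w$ of the net has $|\ip{v_i,w}|^2\geq s$ for some $i$. Define $V:\mathbb C^r\to\mathbb C^n$ by $(Vw)_i=\ip{v_i,w}$. Then
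\begin{equation}\label{eq-cover}
\norm{Vw}_\infty^2\geq(\sqrt s-1/r)^2\norm w^2\geq\frac{L-4\log L-1}{r}\,\norm w^2,\qquad\forall w\in\mathbb C^r.
\end{equation}
In particular $V$ is injective. Let $\omega=e^{2\pi\sqrt{-1}/N}$. Take the vectors $x_{(i,a)}=\omega^av_i$ for $1\leq i\leq n$ and $0\leq a<N$, and complete the list with $d-nN$ arbitrary unit vectors.

Suppose $p\,\mathbb S_C+(1-p)\delta_d=\E\,\Ad_U$, and put $z_j=\overline{U_{jj}}$. Comparing the $(j,l)$ entries of the images of $E_{jl}$ gives $\E zz^*=pC+\frac{1-p}dI$. Put $y_i=\frac1N\sum_a\omega^az_{(i,a)}$, so that $\norm y_\infty\leq1$. Writing $f(z)=\sum_qc_qz^q$, we obtain
\[
\E yy^*=p\sum_{q\equiv1\ (\mathrm{mod}\ N)}c_q\big[\ip{v_i,v_j}^q\big]+\frac{1-p}{dN}I=pc_1VV^*+R .
\]
Here $R\geq0$ and, since $c_q\leq1/q!$, we have $\tr R\leq d/N!+1/N^2\leq4/L^2$ for large $d$.

Let $w=(V^*V)^{-1}V^*y$ and $\eta=y-Vw$. Then $\E ww^*\geq pc_1I$, so $\E\norm w^2\geq pc_1r$. The vector $\eta$ is the projection of $y$ onto the orthogonal complement of the range of $V$, so $\E\norm\eta^2\leq\tr R$. Since $\norm{Vw}_\infty\leq1+\norm\eta$, inequality \eqref{eq-cover} gives
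\[
pc_1(L-4\log L-1)\leq(1+2/L)^2 .
\]
The claim follows from $(1+2/L)^{-2}\geq1-4/L$.
\end{proof}

Let $p_{\mcl A}$ be the largest $p\leq1$ such that $p\Phi+(1-p)\EA$ is mixed unitary for all $\Phi\in\mcl F(\mcl A)$. Write $p_d$ for $p_{\mathbb CI_d}$.

\begin{thm}\label{thm-watrous-sharp}
For all large $d$,
\[
\log d-4\log\log d-5\leq1/p_d\leq\log d+\log(2+\log d)+27 .
\]
Moreover, there is an absolute $c>0$ such that $c\log m\leq1/p_{\mcl A}\leq\Lambda(m)$ for every $\mcl A$, where $m=m(\mcl A)$.
\end{thm}
\begin{proof}
The upper bounds are Theorem \ref{thm-watrous}. The first lower bound is Lemma \ref{lem-cover} with $f(z)=z$.

For the second, let $m\geq2$. By \cite{AMMN}, the Grothendieck constant of the complete graph on $m$ vertices is at least $2c\log m$ for an absolute $c>0$. That is, there are a real symmetric matrix $[a_{ij}]$ with zero diagonal and a real correlation matrix $C\in\M m$ such that
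\[
\sum a_{ij}C_{ij}\geq2cM\log m,\qquad\text{where } M=\max_{x\in[-1,1]^m}\sum a_{ij}x_ix_j>0 .
\]
Choose nonzero projections $q_1,\dots,q_m\in\mcl A'$ with sum $I$, and unit vectors $\xi_i$ in their ranges. Then $\Phi(X)=\sum C_{ij}q_iXq_j$ lies in $\mcl F(\mcl A)$. Write $p_{\mcl A}\Phi+(1-p_{\mcl A})\EA=\E\,\Ad_U$ and $z_i=\ip{\xi_i,U\xi_i}$. The range of $\EA$ commutes with each $q_i$, so evaluating at $\xi_i\xi_j^*$ gives $p_{\mcl A}C_{ij}=\E\,\overline{z_i}z_j$ for $i\neq j$. Splitting $z$ into real and imaginary parts, we get $p_{\mcl A}\sum a_{ij}C_{ij}\leq2M$, as required.
\end{proof}

We return to semigroups. The next two examples fail to be mixed unitary at an integer time. So each serves both for continuous time and, through the powers of $\Phi_1$, for discrete time.

\begin{thm}\label{thm-doeblin-sharp}
For all large $d$ there are discrete and continuous semigroups of unital channels on $\M d$ with $\mcl P=\mathbb CI$, $t_{\rm Doe}\leq1$ and $t_{\rm mu}>\log\log d-3$.
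\end{thm}
\begin{proof}
Let $n=\lfloor\log\log d\rfloor-2$. With the vectors of Lemma \ref{lem-cover}, put
\[
C(t)=\big[e^{t(\ip{x_i,x_j}-1)/n}\big],\qquad\Phi_t=e^{-t}\,\mathbb S_{C(t)}+(1-e^{-t})\delta_d .
\]
By the Schur product theorem, this is a semigroup of unital channels. It converges to $\delta_d$, so $\alpha_t=\delta_d$, and clearly $t_{\rm Doe}\leq1$. At time $n$ we are in the situation of Lemma \ref{lem-cover} with $f(z)=e^{z-1}$ and $pf'(0)=e^{-n-1}\geq e/\log d$. Hence $\Phi_n$ is not mixed unitary for large $d$.
\end{proof}

For the relaxation time, we restrict a tensor power of a $4\times4$ example to an error-correcting code. The distance of the code makes relaxation fast, while the distance of the dual code preserves the obstruction.

\begin{thm}\label{thm-rel-sharp}
There is $c>0$ such that for all large $d$ there are discrete and continuous semigroups of Schur channels on $\M d$ with $t_{\rm rel}\leq1$ and $t_{\rm mu}>c\log d$.
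\end{thm}
\begin{proof}
Label the numbers $0,1,-1,\sqrt{-1}$ as $\zeta_a$, $a\in\mathbb F_4$, with $\zeta_0=0$. Consider the correlation matrices
\[
B(t)=\big[\exp\big(t(\overline{\zeta_a}\zeta_b-\tfrac12|\zeta_a|^2-\tfrac12|\zeta_b|^2)\big)\big]_{a,b\in\mathbb F_4}.
\]
Their off-diagonal entries have modulus at most $e^{-t/2}$. The generator of $\mathbb S_{B(t)}$ is $X\mapsto A^*XA-\frac12(A^*AX+XA^*A)$, with $A=\operatorname{diag}(\zeta_a)$. The spectrum of $A$ lies on no circle and no line. Hence, by \cite{KM} (see \cite[Example 5.10]{BD}), some $B(s)$ is not mixed rank-one. Then no $B(s/j)$, $j\in\mathbb N$, is mixed rank-one either. So we may fix such an $s$ with $4^{20}\cdot2\sqrt s\leq1/2$.

Let $k$ be large and $r=20k$. Write $|u|$ for the Hamming weight of $u\in\mathbb F_4^r$. At most $(30e)^{2k}$ vectors have weight at most $2k$. A given nonzero vector lies in a uniformly random subspace of dimension $10k$ with probability at most $4^{-10k}$, and $2(30e)^{2k}4^{-10k}<1$. So there is a subspace $Z$ of dimension $10k$ such that all nonzero vectors of $Z$ and of $Z^\perp$ have weight greater than $2k$. Put
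\[
B_Z(t)=\Big[\prod_{j=1}^rB(t)_{x_jy_j}\Big]_{x,y\in Z}.
\]
Its off-diagonal entries have modulus at most $e^{-kt}$.

\smallskip\noindent\textbf{Claim:} For large $k$, $B_Z(s)$ is not mixed rank-one.

\smallskip\noindent\textbf{Proof of the claim:} Write $B(s)_{ab}=\ip{\phi_a,\phi_b}$, and put $\phi_x=\bigotimes_j\phi_{x_j}$ for $x\in\mathbb F_4^r$. Let $Vw=(\ip{\phi_x,w})_{x\in Z}$, so that $B_Z(s)=VV^*$. Suppose $VV^*=\E zz^*$ with all $|z_x|=1$. Then $z$ lies in the range of $V$ almost surely. Let $w$ be its preimage of least norm, plus an independent standard Gaussian vector in $\ker V$. Then $Vw=z$ and $\E ww^*=I$. The random function
\[
F(x)=|\ip{\phi_x,w}|^2-1,\qquad x\in\mathbb F_4^r,
\]
vanishes on $Z$.

Fix a nontrivial additive character $\chi:\mathbb F_4\to\{\pm1\}$ and expand $F(x)=\sum_u\widehat F(u)\chi(u\cdot x)$. For $u\neq0$,
\[
\widehat F(u)=\Big\langle w,\bigotimes_jA_{u_j}w\Big\rangle,\qquad\text{where }A_b=\frac14\sum_a\chi(ab)\,\phi_a\phi_a^* .
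\]
Here $\norm{A_0}_1=1$, and $\norm{A_b}_1\leq\max_a\norm{\phi_a\phi_a^*-\phi_0\phi_0^*}_1\leq2\sqrt s$ for $b\neq0$. As $\E ww^*=I$, it follows that $\E|\widehat F(u)|\leq(2\sqrt s)^{|u|}$ for $u\neq0$.

Since $F$ vanishes on $Z$, the sum of $\widehat F$ over each coset of $Z^\perp$ is zero. Each coset contains at most one vector of weight at most $k$. Therefore $\sum_{|u|\leq k}|\widehat F(u)|\leq\sum_{|u|>k}|\widehat F(u)|$, and
\[
\E\max_x|F(x)|\leq2\sum_{|u|>k}\E|\widehat F(u)|\leq2\cdot4^{20k}(2\sqrt s)^k\leq2^{1-k}.
\]

Now put $h_a=\ip{\phi_{(a,0,\dots,0)},w}$ for $a\in\mathbb F_4$. Then $\E hh^*=B(s)$, and $\E(|h_a|-1)^2\leq\E\big||h_a|^2-1\big|\leq2^{1-k}$. Replacing each $h_a$ by a nearest point of the unit circle, we see that $B(s)$ is within $O(2^{-k/2})$ of the compact set of mixed rank-one matrices. This is false for large $k$, which proves the claim.

\smallskip
Given a large $d$, take the largest $k$ with $4^{10k}\leq d$, and let $n=\lfloor sk\rfloor$. Let $x^1,\dots,x^d$ list the elements of $Z$, followed by copies of $0$. Put $\theta_i=0$ for $i\leq4^{10k}$ and $\theta_i=1$ otherwise. Define $C(t)$ to have unit diagonal and
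\[
C(t)_{ij}=B_Z(st/n)_{x^ix^j}\,e^{-t(\theta_i+\theta_j)},\qquad i\neq j .
\]
This is a Schur product of two correlation matrices, and $\Phi_t=\mathbb S_{C(t)}$ is a semigroup. All off-diagonal entries of $C(t)$ have modulus at most $e^{-t}$. So $\mcl P$ is the diagonal algebra and $t_{\rm rel}\leq1$. The matrix $C(n)$ has $B_Z(s)$ as a principal submatrix, so $\Phi_n$ is not mixed unitary. Finally, $n>c\log d$ for an absolute $c>0$.
\end{proof}

We have not determined the best constant in front of $\log d$ in the relaxation bound, nor the best radius in Theorem \ref{thm-ball}.

\section{Behavior of dynamical semigroups at intermediate times}

Consider a continuous semigroup of unital channels which is not always mixed unitary. By \cite[Theorem 5.4]{BD}, there is a first positive time $t_0$ at which it is mixed unitary. Bhat and Devendra ask whether it must remain so from then on, and they expect that it need not. We confirm this in the smallest possible dimension, using their witnesses.

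\begin{thm}\label{thm-revival}
For every $N\geq1$ there is a continuous semigroup of unital channels on $\M3$ which is mixed unitary at the times $2\pi,4\pi,\dots,2N\pi$, and is not mixed unitary at the times $\pi,3\pi,\dots,(2N+1)\pi$.
\end{thm}
\begin{proof}
We use the inner product $\ip{\Phi,\Psi}=\frac19\sum_{i,j}\tr(\Phi(E_{ij})^*\Psi(E_{ij}))$ on maps. For a unit vector $n\in\mathbb R^3$, let $B_n$ be the rotation by $\pi/2$ about $n$, so that $B_nx=\ip{n,x}n+n\times x$. As in \cite[Lemma 5.7]{BD}, consider the unital trace-preserving maps
\[
\Gamma_n(X)=\tfrac12\big(B_nX^{\T}B_n^{\T}+\delta_3(X)\big).
\]
For a unitary $U$ and $M=UB_n$, we have $\ip{\Gamma_n,\Ad_U}=\frac1{18}(1+\tr(M\overline M))$. Every unitary $M\in\M3$ satisfies $\tr(M\overline M)\geq-1$ (see \cite{MW} or \cite[Lemma 5.5]{BD}). So $\ip{\Gamma_n,\cdot}$ is nonnegative on mixed unitary channels. It vanishes at $\id$, since $\tr B_n^2=-1$.

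Put $B=B_{e_3}$ and $\Psi=\E\,\Ad_{VBV^{\T}B^{\T}}$, where $V$ is a Haar unitary. The formula above gives $\ip{\Gamma_{e_3},\Psi}=0$. The symmetric and the antisymmetric matrices are inequivalent irreducible subspaces for the action $X\mapsto VXV^{\T}$, and $B$ has a nonzero component in each. So the matrices $VBV^{\T}B^{\T}$ span $\M3$, and $\Psi$ has a positive definite Choi matrix.

For a real vector $v\perp e_3$, let $\Delta_v$ be the derivative of $n\mapsto\Gamma_n$ at $e_3$ in the direction $v$. It is Hermitian preserving and linear in $v$, and $\Delta_v(I)=\Delta_v^*(I)=0$. Explicitly, $2\Delta_v(X)=B[B^{\T}\dot B,X^{\T}]B^{\T}$, where $\dot B$ is the corresponding derivative of $B_n$. For $v\neq0$ the matrix $B^{\T}\dot B$ is antisymmetric and nonzero, so $\Delta_v\neq0$.

Rotations act isometrically on maps by $O\cdot\Phi=\Ad_{O^{\T}}\circ\Phi\circ\Ad_O$, and $O\cdot\Gamma_n=\Gamma_{On}$. Thus $\ip{\Gamma_n,\Gamma_n}$ is constant, and so $\ip{\Gamma_{e_3},\Delta_v}=0$. Let $O_t$ be the rotation by $t$ about $e_3$. Then $O_t\cdot\Delta_v=\Delta_{O_tv}$. Also $O_t\cdot\Psi=\Psi$, because $O_t$ commutes with $B$.

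Fix $v\neq0$ so small that $\Psi+\Delta_v$ is a unital channel. Let $\mcl R$ be the generator of $\Ad_{O_t}$. For $\epsilon,\eta>0$ define a semigroup of unital channels by
\[
\Phi_t=\exp\Big(t\big(\mcl R+\epsilon(\Psi+\Delta_v-\id)+\epsilon\eta(\delta_3-\id)\big)\Big).
\]
Put $w(t)=\int_0^tO_sv\,ds$. For fixed $\eta$ and $t\leq(2N+1)\pi$, Duhamel's formula gives
\begin{equation}\label{eq-duhamel}
\Ad_{O_t^{\T}}\circ\Phi_t=\id+\epsilon\big(t(\Psi-\id)+\Delta_{w(t)}+\eta t(\delta_3-\id)\big)+O(\epsilon^2).
\end{equation}

At odd multiples of $\pi$ we have $w(t)=w(\pi)=:w\neq0$. Take a smooth curve $n(u)$ on the sphere with $n(0)=e_3$ and $n'(0)=-w$. The function $u\mapsto\ip{\Gamma_{n(u)},\Psi-\id}$ is nonnegative and vanishes at $0$, so it is $O(u^2)$. Hence
\[
\ip{\Gamma_{n(u)},t(\Psi-\id)+\Delta_w}=-u\ip{\Delta_w,\Delta_w}+O(u^2).
\]
Choose first $u>0$, then $\eta$, and then $\epsilon$ small enough. Then \eqref{eq-duhamel} has negative inner product with $\Gamma_{n(u)}$ at $t=\pi,3\pi,\dots,(2N+1)\pi$. So $\Phi_t$ is not mixed unitary at these times.

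At $t=2\pi,\dots,2N\pi$ we have $w(t)=0$, and \eqref{eq-duhamel} reads
\[
\Ad_{O_t^{\T}}\circ\Phi_t=(1-\epsilon t-\epsilon\eta t)\id+\epsilon t\,\Psi+\epsilon\eta t\,\big(\delta_3+O(\epsilon)\big).
\]
The last bracket is unital, trace-preserving and Hermitian preserving. After decreasing $\epsilon$ further, it is mixed unitary by Theorem \ref{thm-ball}, and the first coefficient is positive. So $\Phi_t$ is mixed unitary at these times.
\end{proof}

\end{document}
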